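# REGULAR SOLITONS AND WINGS OF QUASISOLITONS OF THE CUBIC THIRD-ORDER NONLINEAR SCHRÖDINGER EQUATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steady pulses of the cubic third-order nonlinear Schrödinger equation are studied at small third-order dispersion $\alpha_3$ and fixed nonlinear dispersion $\alpha_1,\alpha_2$. We prove that regular solitons need not vanish as $\alpha_3\to0$. If $(\alpha_1+2\alpha_2)(3\alpha_1-2\alpha_2)<0$, each soliton of the equation with $\alpha_3=0$ is a limit of exactly localized single-humped solitons. We also prove an asymptotic formula for the smallest wing amplitude of a steady quasisoliton. It is explicit up to a Stokes constant depending on one parameter, and it corrects the power of $\alpha_3$ in the known estimate. For $\alpha_2=0$ and $\alpha_1\alpha_3<0$, the prefactor is $|\alpha_3|^{-5}$ instead of $|\alpha_3|^{-1/2}$.

## I. INTRODUCTION

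A standard model for femtosecond pulses in optical fibers is [1,2]

$$i\partial_T\Psi+\tfrac12\partial_X^2\Psi+|\Psi|^2\Psi+i\alpha_1|\Psi|^2\partial_X\Psi+i\alpha_2\Psi\partial_X|\Psi|^2+i\alpha_3\partial_X^3\Psi=0,\tag{1}$$

with real coefficients. At $\alpha_3\neq0$ every steady pulse resonates with a linear wave, so exactly localized (*regular*) solitons are exceptional.

The known ones include the sech family of Potasek and Tabor [3], whose stability was studied in Refs. [6,7], and the solitons of the integrable cases [4,5]. Multi-humped solitons were found at $\alpha_1=\alpha_2=0$ by numerical and asymptotic methods [8]. The sech solitons degenerate as $\alpha_3\to0$. Karpman, Rasmussen and Shagalov [1] concluded from this that regular solitons are unimportant at small $\alpha_3$.

They studied instead pulses with small plane-wave wings, which they called *embedded solitons* (ES). We keep their terminology, although this name now usually denotes the regular solitons. Extending the asymptotic theory for $\alpha_1=\alpha_2=0$ [9], Refs. [1,10] estimate the wing amplitude by an exponential in $1/|\alpha_3|$ multiplied by $|\alpha_3|^{-1/2}$ and an undetermined constant; see Eq. (52) of Ref. [1].

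We show that both conclusions have to be revised. The outcome depends on the sign of

$$A^2=\tfrac1{12}(\alpha_1+2\alpha_2)(3\alpha_1-2\alpha_2),\tag{2}$$

which we assume to be nonzero.

At $A^2<0$ the limiting pulse has four complex singularities at the same least distance from the real axis. Alfimov, Medvedeva and Pelinovsky [11] predicted that such a configuration produces a sequence of localized waves. Baldomá, Guardia and Pelinovsky [12] proved this for a real fourth-order equation with pole singularities, and named branch points among the further directions. A related asymptotic and numerical study of a fifth-order KdV equation is Ref. [13].

We take from Ref. [12] the idea of an auxiliary solution lying between the singularities, and we use the classical method of the inner equation [14]. For Eq. (1) the singularities are branch points with parameter-dependent exponents. Our existence proof also differs in that it needs no information on a Stokes constant.

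The paper is organized as follows. In Sec. II the profile equation is reduced to two fast variables. In Sec. III we find a scalar condition for a regular soliton. In Sec. IV we prove that it has infinitely many solutions whenever $A^2<0$ (Theorem 1). Its asymptotic form is derived in Sec. V. In Sec. VI we obtain the wing amplitude (Theorem 2) and locate the regular solitons (Theorem 3). Section VII is a summary. Appendix A computes the exponents, and Appendix B treats the Stokes constant.

## II. PROPERTIES OF EQ. (1)

### a. Galilean transformation and scaling

As in Ref. [1], for a carrier wavenumber $K$ put

$$V=K-3\alpha_3K^2,\quad\Omega=\tfrac12K^2-\alpha_3K^3,\quad a_2=1-6\alpha_3K,\quad q=1-\alpha_1K.$$

For $a_2q>0$ and $\lambda>0$, the substitution

$$\Psi=\sqrt{a_2q}\;u(x)\,e^{i(KX-\Omega T)+ia_2q^2\lambda^2T/2},\qquad x=q(X-VT)\,\mathrm{sgn}\,\alpha_3,\tag{3}$$

gives

$$i\varepsilon u'''+u''-\lambda^2u+2\rho u+ia\rho u'+ib\rho'u=0,\qquad\rho=|u|^2.\tag{4}$$

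Here

$$\varepsilon=1/k=2|\alpha_3|q/a_2,\qquad(a,b)=2(\alpha_1,\alpha_2)\,\mathrm{sgn}\,\alpha_3 .$$

We take $A>0$ if $A^2>0$, and $A=i|A|$ otherwise. Put $\mu=a+2b$ and $\gamma=\mu/(8A)$. Then

$$\gamma^2=\frac{3(\alpha_1+2\alpha_2)}{4(3\alpha_1-2\alpha_2)},\qquad\frac aA=2\gamma+\frac3{2\gamma},\qquad\frac bA=3\gamma-\frac3{4\gamma}.\tag{5}$$

A *regular soliton* is a nonzero solution of (4) that decays exponentially at both ends together with $u'$ and $u''$. It is *single-humped* if $\rho$ has only one critical point.

### b. The limiting pulse

Assume $1+4A^2\lambda^2>0$ and put $d=\sqrt{1+4A^2\lambda^2}$. At $\varepsilon=0$, Eq. (4) has the soliton [1,10]

$$u_0=\sigma_0^{-1/2}\exp\Big(-\frac{i\mu}4\int_0^x\frac{dx}{\sigma_0}\Big),\qquad\sigma_0=\frac{1+d\cosh2\lambda x}{2\lambda^2}.\tag{6}$$

It satisfies $\sigma_0'^2/4=R(\sigma_0)$, where $R(\sigma)=\lambda^2\sigma^2-\sigma-A^2$. The zeros of $\sigma_0$ are simple. They lie at $\pm x_0\pm iy_0$ modulo $i\pi/\lambda$, with

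$$\begin{aligned}&x_0=0,&&y_0=\frac{\arccos(-1/d)}{2\lambda}&&(A^2>0),\\&x_0=\frac{\operatorname{arccosh}(1/d)}{2\lambda},&&y_0=\frac\pi{2\lambda}&&(A^2<0).\end{aligned}\tag{7}$$

We write $\tau_*=-x_0-iy_0$. In both cases $\sigma_0'(\tau_*)=-2iA$. All estimates below are uniform for $\lambda$ in compact subsets of its range.

### c. Conservation laws

To work with complex $x$ and $\varepsilon$, replace $u^*$ by an independent function $v$. It obeys (4) with $i\to-i$, and $\rho=uv$. Put

$$J=\frac{u'v-uv'}{2i},\qquad E=u'v',\qquad W=i(u''v'-v''u').$$

Multiplying the two equations by $v$ and $-u$ and adding shows that

$$I_1=2J+\tfrac12\mu\rho^2+\varepsilon(\rho''-3E)\tag{8}$$

is constant. Next define

$$H_1=\tfrac16\mu\rho^3+\tfrac12\varepsilon\rho'^2,\qquad H_2=E-\lambda^2\rho+\rho^2+\varepsilon W,$$

$$H_3=\varepsilon u''v''+2(\lambda^2-2\rho)J+a\rho E+\tfrac12b\rho'^2 .$$

If $I_1=0$, then $H_1'=\rho'(3\varepsilon E-2J)$. The multipliers $(v',u')$ and $(v'',-u'')$ give $H_2'=-2b\rho'J$ and $H_3'=\rho'(\mu E-4J)$. Hence

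$$I_2=(\mu-6\varepsilon)H_2-b(\mu H_1-3\varepsilon H_3)\tag{9}$$

is constant on $I_1=0$. It is the stationary counterpart of the second conservation law used in Ref. [6]. Both integrals vanish on a solution that decays at $-\infty$.

### d. The reduced system

Let $r=u''-\lambda^2u+2\rho u+ia\rho u'+ib\rho'u$, so that (4) reads $u'''=ikr$. Introduce

$$\sigma=\frac1\rho,\quad w=\sigma',\quad P=\frac{\sigma u'}u=-\frac w2+im,\quad Q=\frac{\sigma v'}v=-\frac w2-im,\quad y_1=\frac{\sigma^2r}u.$$

Then

$$\hat P:=\sigma^2u''/u=y_1+\lambda^2\sigma^2-2\sigma-iaP+ibw,\qquad\sigma P'=wP+\hat P-P^2,$$

$$\sigma y_1'=(ik\sigma+2w-P)y_1-\lambda^2\sigma^2P+2\sigma(P-w)+ia(\hat P-wP)+ib(\hat P+\hat Q+2PQ-wP).\tag{10}$$

The quantities $y_2,\hat Q$ and their equations follow by $u\leftrightarrow v$, $i\to-i$. We write $Y=(y_1,y_2)$. The conditions $I_1=I_2=0$ become

$$m=-\mu/4+O(\varepsilon/\sigma),\qquad w^2/4-R(\sigma)=O(\varepsilon/\sigma).\tag{11}$$

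Each remainder is $\varepsilon/\sigma$ times a polynomial in $\sigma,w,m,Y$ and $\varepsilon/\sigma$.

Since $A\neq0$ and $d\neq0$, the polynomials $R$ and $\sigma^2R'$ are coprime. Choose real polynomials $n_1,n_2$ with $2Rn_2-\sigma^2R'n_1=1$, and set

$$\sigma=\sigma_0(\tau)+\eta\,\sigma_0^2\,n_1(\sigma_0),\qquad w=\sigma_0'(\tau)\,[1+\eta\,n_2(\sigma_0)].\tag{12}$$

At $\eta=0$ the Jacobian equals 2, and $\partial_\eta(w^2/4-R)=1$. So $(\tau,\eta)$ are holomorphic coordinates for small $\eta$ and $|\mathrm{Re}\,\tau|\le L$, with $\tau$ taken modulo $i\pi/\lambda$. Here $L$ is a large fixed number.

Put $h=\varepsilon/\sigma_0(\tau)$. By the implicit function theorem, (11) expresses $\eta$ and $m+\mu/4$ as $h$ times holomorphic functions of $(\tau,Y,h)$, for small $Y$ and $h$.

The derivative $d\tau/dx$ is also holomorphic in these variables, even at the zeros of $\sigma_0$. Indeed, the factor $1/\sigma$ in $w'$ is cancelled by $\partial\sigma/\partial\eta=\sigma_0^2n_1$. It equals 1 at $Y=0$, $h=0$. With $\tau$ as the independent variable we obtain

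$$\varepsilon\,\frac{dY}{d\tau}=i\Lambda Y+G(\tau,Y,h),\qquad\Lambda=\mathrm{diag}(1,-1),\tag{13}$$

where $G$ is holomorphic and

$$G=O(|h|+|Y|^2),\qquad G_Y=O(|h|+|Y|).$$

The system is invariant under the reversal $\tau\to-\tau$, $y_1\leftrightarrow y_2$. For real $\varepsilon$ it is also invariant under complex conjugation combined with $y_1\leftrightarrow y_2$.

## III. THE CONDITION FOR A REGULAR SOLITON

### a. Solutions along complex curves

Consider curves $\tau=\varphi(s)+is$, $s\in\mathbb R$, with $|\varphi|\le L$ and a fixed, sufficiently large bound on $|\varphi'|$.

**Lemma.** There are constants $c,C>0$ with the following property. Let $k$ be complex and $0<\theta\le1$. Suppose that on the curve

$$\mathrm{Im}(k\,d\tau/ds)\ge\theta|k|,\qquad h_*:=\sup|h|\le c^2\theta^2 .$$

Then (13) has exactly one solution on the curve with $\sup|Y|\le c\theta$. It satisfies $\sup|Y|\le Ch_*/\theta\le c\theta/2$.

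*Proof.* Bounded solutions are the solutions of

$$y_1=k\int_{-i\infty}^\tau e^{ik(\tau-\tau')}G_1\,d\tau',\qquad y_2=k\int_{+i\infty}^\tau e^{-ik(\tau-\tau')}G_2\,d\tau'.\tag{14}$$

Both exponentials are bounded by $e^{-\theta|k||s-s'|}$. The right-hand side therefore has norm at most $C'(h_*+\sup|Y|^2)/\theta$. Its Lipschitz constant is at most $C'(h_*+\sup|Y|)/\theta$. For small $c$ it is a contraction of the stated ball, and the bound follows. ∎

The solution depends holomorphically on $k$. It extends to nearby curves and remains in the uniqueness ball there. Consequently, an admissible deformation of the curve continues the solution analytically.

Now let $\mathrm{Re}\,k$ be large and $|\mathrm{Im}\,k|\le1$. Take curves that pass each zero of $\sigma_0$ at a horizontal distance at least $M/\mathrm{Re}\,k$, with $M$ large. Then $h=O(1/M)$ and $|d\ln h/ds|\le C|k|/M$. The kernels in (14) thus preserve the weights $|h|$ and $|h|^2$, and iteration gives $Y=O(h)$ pointwise.

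Put $Y_1=i\Lambda G_h(\tau,0,0)$. The function $Y-hY_1$ satisfies (14) with a source of order $h^2$. Hence

$$Y=hY_1(\tau)+O(h^2).\tag{15}$$

We use two classes of such curves.

- The curves defining $Y^-$ pass to the left of all zeros of $\sigma_0$.
- The curves defining $Y^+$ pass to the right of the zeros with $\mathrm{Re}\,\tau=-x_0$. If $x_0>0$, they pass to the left of those with $\mathrm{Re}\,\tau=x_0$.

Each class is convex in $\varphi$, so it defines a single solution. Its curves can cross the real axis anywhere in $[-L,L]$. They can also contain the segment $\mathrm{Re}\,\tau=-x_0$, $|\mathrm{Im}\,\tau|\le y_0-M/\mathrm{Re}\,k$.

Put $\Delta=Y^--Y^+$. For real $k$, uniqueness and the symmetries give $y_2^\pm=(y_1^\pm)^*$ on the real axis. They also give

$$y_1^+(0)=y_1^-(0)^*\quad(A^2>0),\qquad y_1^+(0)\in\mathbb R\quad(A^2<0).$$

Therefore

$$D(k):=\mathrm{Im}\,y_1^-(0)=c_A\,\mathrm{Im}\,\Delta_1(0),\qquad c_A=\begin{cases}1/2,&A^2>0,\\1,&A^2<0.\end{cases}\tag{16}$$

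### b. The decaying solution

The linear part of (4) has the exponents $\kappa=\lambda+O(\varepsilon)$, $-\kappa^*$, and an imaginary one close to $ik$. The solutions that decay exponentially at $-\infty$ form the strong unstable manifold, of real dimension two. They are the translations and phase rotations of one solution,

$$u^-=e^{\kappa x}\sum_{n\ge0}c_ne^{2nx\,\mathrm{Re}\,\kappa}.$$

The divisor that determines $c_n$ is $i\varepsilon z^3+z^2-\lambda^2$ at $z=\kappa+2n\,\mathrm{Re}\,\kappa$. Its modulus is at least $cn^2$, uniformly in $\varepsilon$, while the nonlinearity contains only one derivative. A contraction in the norm $\sum(1+n)|c_n|\varrho^n$, with small $\varrho$, gives convergence in a left half-plane independent of $\varepsilon$. With $c_0$ taken from $u_0$, it also gives $u^-\to u_0$ there as $\varepsilon\to0$.

On a vertical line in this half-plane, the variables $\sigma,w,m,Y$ are periodic and close to those of $u_0$. If $L$ was chosen large enough, the image of the line in the $\tau$-plane is a curve of the first class. The Lemma shows that $u^-$ is represented by $Y^-$.

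We normalize $u^-$ so that $x=0$ at $\tau=0$ and $u^-(0)>0$. By (12) and (15), $u^-\to u_0$ uniformly for $x\le1$. Moreover, $\rho'>0$ for $x<0$ and $\rho'(0)=0$.

At $x=0$, the value $u^-$ is real and $(u^-)'$ is imaginary. Also $\mathrm{Im}(\sigma^2u''/u)=D$ there. So $D=0$ implies $u^-(-x)=u^-(x)^*$, and $u^-$ is a single-humped regular soliton.

Conversely, let $u$ be a single-humped regular soliton. Both $u(x)$ and $u(-x)^*$ are translations and rotations of $u^-$. The only maximum must then be a center of symmetry, which forces $D=0$.

*Thus, for small $\varepsilon$, a single-humped regular soliton exists if and only if $D(k)=0$. It is unique up to translation and phase.*

## IV. REGULAR SOLITONS AT $A^2<0$

Subtracting the equations for $Y^\pm$ and using (15), we get

$$\varepsilon\Delta'=(i\Lambda+B)\Delta,\qquad B=\int_0^1G_Y(\tau,Y^++s\Delta,h)\,ds=hB_1(\tau)+O(h^2).\tag{17}$$

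Between $\tau=-x_0$ and $\tau=0$, the component $\Delta_1$ turns through approximately the angle $kx_0$. We must show that the phase of $g(k)=\Delta_1(-x_0)$ cannot compensate this rotation. To do so, we continue $g$ to complex $k$.

Let $|k|$ be large and $\mathrm{Re}\,k\ge|k|^{3/4}$. Take the two curves

$$\varphi(s)=-x_0\pm\frac{\sin^2\lambda s}{2\lambda|k|^{1/4}}.$$

Both pass through $-x_0$, and on both

$$\mathrm{Im}(k\,d\tau/ds)\ge\tfrac12|k|^{3/4},\qquad h_*=O(|k|^{-3/4}).$$

The Lemma applies with $\theta=\frac14|k|^{-1/4}$, because $h_*/\theta^2\to0$. The curves chosen for one value of $k$ remain admissible for nearby values. Hence $g$ is holomorphic and bounded in this region.

The map $k=z+4z^{3/4}$ sends a half-plane $\mathrm{Re}\,z\ge z_0$ into the region. It is real on the real axis, and $k/z\to1$.

If $g\equiv0$, then $D\equiv0$, and every small $\varepsilon$ gives a soliton. Otherwise, shift $z$ so that $g$ is bounded and holomorphic on $\mathrm{Re}\,z\ge0$, with $g(0)\neq0$. The canonical factorization of bounded functions in a half-plane [15] gives

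$$\frac{g'}g=-\beta+\sum_n\Big(\frac1{z-z_n}-\frac1{z+z_n^*}\Big)+\int\frac{d\omega(s)}{(z-is)^2}.\tag{18}$$

Here $\beta\ge0$, the $z_n$ are the zeros with positive real part, and $\omega$ is a real measure. They satisfy

$$\sum_n\frac{\mathrm{Re}\,z_n}{|z_n|^2}<\infty,\qquad\int\frac{|d\omega|}{1+s^2}<\infty.$$

On the real axis write $g=g_re^{i\vartheta}$, with $g_r$ real and $\vartheta$ continuous. Then $\vartheta'=\mathrm{Im}(g'/g)$, and real zeros do not contribute. We estimate $\vartheta(t)-\vartheta(1)$ term by term.

- A zero with $|z_n|\le2t$ contributes at most $2\arctan(\mathrm{Re}\,z_n/|\mathrm{Im}\,z_n|)\le\pi\,\mathrm{Re}\,z_n/|z_n|$.
- For $|z_n|>2t$, the contribution to $\vartheta'$ on $[1,t]$ is at most $16t\,\mathrm{Re}\,z_n/|z_n|^3$.
- The integral contributes $\int\frac{s(t^2-1)}{(1+s^2)(t^2+s^2)}\,d\omega$.

Together these give

$$|\vartheta(t)-\vartheta(1)|\le C\sum_n\min(|z_n|,t)\frac{\mathrm{Re}\,z_n}{|z_n|^2}+\int\frac{\min(|s|,t)}{1+s^2}\,|d\omega|.$$

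By dominated convergence the right-hand side is $o(t)$. Thus $\vartheta=o(k)$.

For real $k$ and $-x_0\le\tau\le0$, Eq. (17) is a real-linear equation

$$\Delta_1'=(ik+b_1)\Delta_1+b_2\Delta_1^*,$$

with $b_1,b_2$ bounded and continuous in $k$. Its solution with initial value $e^{i\vartheta}$ never vanishes. At $\tau=0$ it has a continuous argument

$$\vartheta_1(k)=\vartheta+kx_0+O(1)=kx_0+o(k).$$

Since $\Delta_1$ is $g_r$ times this solution, $D$ vanishes whenever $\vartheta_1$ is a multiple of $\pi$. We have proved the following.

**Theorem 1.** *Let $(\alpha_1+2\alpha_2)(3\alpha_1-2\alpha_2)<0$ and $0<\lambda<1/(2|A|)$. Then Eq. (4) has single-humped regular solitons along a sequence $\varepsilon_n\to0$, and they converge uniformly to $u_0$. The number of such values with $1/\varepsilon_n\le k$ is at least $(x_0/\pi-o(1))k$.*

Two consequences for Eq. (1) follow from (3).

First, take $K=0$. Regular solitons exist for a sequence $\alpha_3\to0$ of either sign. Their peak intensity tends to $2\lambda^2/(1+d)$, not to zero.

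Second, fix *any* $\alpha_3\neq0$ with $\alpha_1\neq6\alpha_3$. Then $q/a_2$ is a nonconstant fractional linear function of $K$, so it takes every sufficiently small positive value. For each $\lambda$, this one equation therefore has regular solitons at infinitely many carrier wavenumbers. They are not sech solitons, since $d\neq1$. They exist even when $\alpha_3(\alpha_1+2\alpha_2)<0$, where the family of Ref. [3] is absent.

## V. ASYMPTOTIC FORM OF THE SOLITON CONDITION

Now $A^2$ may have either sign, and $|\mathrm{Im}\,k|\le1$. Consider the path that rises from $\tau_M=\tau_*+iM/\mathrm{Re}\,k$ to $-x_0$ and then follows the real axis to $0$. On this path define

$$\mathcal E(\tau)=\exp\int_0^\tau\frac{(B_1)_{11}}{\sigma_0}\,d\tau.$$

Appendix A shows that, as $\tau\to\tau_*$,

$$\mathcal E=\Big(\frac{\sigma_0}{\sigma_0(0)}\Big)^{5/2}\Big(\frac{4A^2}{d\,\sigma_0}\Big)^{\nu}e^{\Theta}\,(1+o(1)),\tag{19}$$

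with principal values of the powers and

$$\nu=\frac{39+424\gamma^2-16\gamma^4}{64\gamma},\qquad\Theta=\frac{16\gamma^4-9}{64\gamma}+\frac{16\gamma^4-48\gamma^2+3}{64\gamma\,d^2}.\tag{20}$$

### a. Propagation from the singularity

Let $p$ solve

$$\varepsilon p'=2ip+B_{12}+(B_{11}-B_{22})p-B_{21}p^2,\qquad p(\tau_M)=0.\tag{21}$$

On the vertical part of the path the term $2ip$ is damping, so $p=O(h)$. On the horizontal part, Gronwall's inequality applied to $p+h(B_1)_{12}/(2i)$ gives $p=O(\varepsilon)$.

The combination $\tilde\Delta=\Delta_1-p\Delta_2$ obeys the scalar equation

$$\varepsilon\tilde\Delta'=(i+B_{11}-pB_{21})\tilde\Delta.$$

Since $\int|kh^2|\,|d\tau|=O(1/M)$ along the path,

$$\tilde\Delta(0)=\Delta_1(\tau_M)\,e^{-ik\tau_M}\,\mathcal E(\tau_M)^{-1}\,e^{O(1/M)}.\tag{22}$$

### b. The inner equation

Put $\tau=\tau_*+i\varepsilon t$ and $Y=-4A^2\mathcal Y$. As $\varepsilon\to0$ we have $h\to1/(2At)$, and (13) becomes

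$$d\mathcal Y/dt=-\Lambda\mathcal Y+\mathcal G(\mathcal Y,1/t).\tag{23}$$

At $\tau=\tau_*$ we have $\sigma=0$ and $d\tau/dx=w/(-2iA)$. So $\lambda$ drops out of the construction in Sec. II d. What remains is invariant when $a,b,A,w,m,1/h$ are multiplied by a common factor and $Y$ by its square. By (5), $\mathcal G$ therefore depends only on $\gamma$, holomorphically for $\gamma\in\mathbb C\setminus\{0\}$.

The proof of the Lemma gives solutions $\mathcal Y^\pm=O(1/t)$ of (23) for large $|t|$ in the closed half-planes $\mp\,\mathrm{Im}\,t\ge0$. They are holomorphic in $\gamma$. Let $\delta=\mathcal Y^--\mathcal Y^+$ on the real axis.

By (19), the first diagonal coefficient in the linear equation for $\delta$ is $-1+(5/2-\nu)/t+O(t^{-2})$. This extends to complex $\gamma$ by analyticity.

Repeat the argument of (21) on $t\ge M$. It shows that $(\delta_1-p\delta_2)t^{\nu-5/2}e^t$ has a limit $S(\gamma)$ as $t\to\infty$, locally uniformly in $\gamma$. The limit is independent of $M$, because two choices of $p$ differ by $O(e^{-3t/2})$. Since $p(M)=0$, we obtain

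$$\delta_1(M)=S(\gamma)\,M^{5/2-\nu}e^{-M}e^{O(1/M)}\tag{24}$$

for every large $M$. Integrating the second component from infinity gives $\delta_2=O(t^{3/2-\mathrm{Re}\,\nu}e^{-t})$.

The function $S$ is the Stokes constant. It is holomorphic on $\mathbb C\setminus\{0\}$.

### c. Matching

Choose curves for $Y^\pm$ that follow $\mathrm{Re}\,\tau=-x_0$ and avoid each zero by a triangular detour of size $M/\mathrm{Re}\,k$. In the variable $t$, the solutions on them are equicontinuous and stay in the uniqueness ball.

Every limit as $\varepsilon\to0$ solves (23), so it equals $\mathcal Y^\pm$. Hence $\Delta_1(\tau_M)\to-4A^2\delta_1(M)$.

Insert this, (19) and (24) into (22), using $\sigma_0(\tau_M)\sim2A\varepsilon M$. Let $\varepsilon\to0$ first and then $M\to\infty$. The term $p\Delta_2$ at $\tau=0$ is smaller by a factor $O(\varepsilon)$, since $\Delta_2(0;k)=\Delta_1(0;k^*)^*$. The result is

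$$-\varepsilon^2\sigma_0(0)^{-5/2}\Delta_1(0)=F+o\big(|\varepsilon|^{\mathrm{Re}\,\nu-1/2}e^{-y_0\mathrm{Re}\,k}\big),\tag{25}$$

where

$$F=S(\gamma)\,(2A\varepsilon)^{-1/2}\Big(\frac{\varepsilon d}{2A}\Big)^{\nu}\exp\Big(-\Theta+\frac{ix_0-y_0}\varepsilon\Big).\tag{26}$$

For $A^2>0$ and real $k$, the number $\Delta_1(0)$ is imaginary. So $S(\gamma)$ is imaginary for real $\gamma$.

## VI. EMBEDDED SOLITONS

### a. The smallest wings

Write $Z=(u,u',r)$ and $\|Z\|=\sup_{x\le0}e^{-\lambda x/2}|Z|$. Let $Z_0=(u_0,u_0',0)$. By Sec. III b, $\|Z^--Z_0\|\to0$.

For $|f|\le\varepsilon^3$, Eq. (4) has exact plane waves $u=fe^{ik_fx}$, where

$$\varepsilon k_f^3-k_f^2-\lambda^2+(2-ak_f)|f|^2=0,\qquad k_f=k+O(\varepsilon).$$

Denote them by $Z_f$. Their third component has the amplitude $\zeta=-\varepsilon k_f^3f\sim-k^2f$.

An *ES with wing amplitude* $|f|$ is a solution with $u(-x)=u(x)^*$ and $\|Z-Z_0-Z_f\|\le\delta_0$. Here $\delta_0$ is a small fixed number. Let $f_{\min}$ be the infimum of these amplitudes.

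Equation (4) has the form $Z'=\mathcal LZ+\mathcal N(Z)$, with

$$\mathcal LZ=(u',\ \lambda^2u+r,\ ikr-\lambda^2u').$$

The polynomial $\mathcal N$ is independent of $\varepsilon$ and starts with cubic terms. Its part containing $r$ is $i(a+b)\rho r+ibu^2r^*$, in the third component. The eigenprojections of $\mathcal L$ converge as $\varepsilon\to0$. The limit of the projection $\Pi$ for the eigenvalue $\kappa$ does not involve $r$.

Set $Z=Z^-+Z_f+U$ and impose $\Pi U(-\ell)=0$, with $\ell$ large and fixed. Then

$$U'=[\mathcal L+\mathcal N'(Z^-)]U+\mathcal N'(Z^-)Z_f+O\big((|\zeta|+\|U\|)^2\big),$$

where the remainder is measured in the same norm.

The linear problem has an inverse bounded uniformly in $\varepsilon$. For $x\le-\ell$ this follows from a Neumann series. On $[-\ell,1]$ it follows from Gronwall's inequality, since the term $ikr$ does not change $|r|$. A contraction then gives a unique small $U$, continuous in $\zeta$, with $\|U\|=O(|\zeta|)$.

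Every ES arises in this way after a small translation and rotation. Indeed, $|\Pi Z^-|$ is strictly increasing near $-\ell$, so these two operations can enforce $\Pi U(-\ell)=0$.

To find the leading term, let $\varepsilon\to0$ along a sequence on which $\zeta/|\zeta|$ converges. The functions

$$\frac{(u-u^-,\ u'-(u^-)')}{|\zeta|},\qquad\frac{e^{-ik_fx}(r-r^-)}{|\zeta|}$$

are equicontinuous on compact sets. By the Riemann–Lebesgue lemma, the oscillating terms drop out of their limiting equations.

Any limit of the first pair solves the homogeneous linearization about $u_0$, with the homogeneous conditions above. It is therefore zero. Any limit $\hat r$ of the second function satisfies $\hat r'=i(a+b)\hat r/\sigma_0$, and $\hat r(-\infty)=\lim\zeta/|\zeta|$.

It follows that $\rho'$ has a unique zero $x_c$ near $0$, and $x_c=o(|\zeta|)$. The solution is symmetric about $x_c$, after a rotation, exactly when $\mathrm{Im}(r/u)=0$ there. Because $\zeta=O(\varepsilon)$ and $(r^-)'=O(1)$, this condition reads

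$$\mathrm{Im}(\zeta e^{i\phi})+o(|\zeta|)=-\sigma_0(0)^{-5/2}D\,(1+o(1)),\qquad\phi=(a+b)\int_{-\infty}^0\frac{dx}{\sigma_0}.$$

It has no solution when $|\zeta|<(1-o(1))\sigma_0(0)^{-5/2}|D|$. When $|\zeta|>(1+o(1))\sigma_0(0)^{-5/2}|D|$, it has a solution by the intermediate value theorem in $\arg\zeta$. Combining this with (16) and (25) gives the wing amplitude.

**Theorem 2.** *Let $A^2\neq0$ and $1+4A^2\lambda^2>0$. For all small $\varepsilon$ embedded solitons exist, and*

$$f_{\min}=c_A|\mathrm{Im}\,F|+o\big(\varepsilon^{\mathrm{Re}\,\nu-1/2}e^{-y_0/\varepsilon}\big),\tag{27}$$

*with $F$ given by (26) and (20).*

### b. Location of the regular solitons

Appendix B proves that $S(\gamma)\neq0$ for $-3/2\le\gamma<0$. Hence the zeros of $S$ are isolated in $\mathbb C\setminus\{0\}$. By (5), the corresponding ratios $\alpha_2/\alpha_1$ can accumulate only at $-1/2$ and $3/2$.

For $A^2<0$, the numbers $\gamma,\nu,\Theta$ are imaginary. The function $D=(\Delta_1(0)-\Delta_2(0))/(2i)$ is holomorphic in $|\mathrm{Im}\,k|\le1$. By (25), it is a nonvanishing factor times a sine plus $o(1)$, provided $S\neq0$.

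Rouché's theorem gives exactly one zero near each zero of the sine, and no others. That zero is real by symmetry. For $A^2>0$, Eqs. (16) and (25) show directly that $D\neq0$ when $S\neq0$.

**Theorem 3.** *Suppose that $S(\gamma)\neq0$ and that $\varepsilon$ is small.*

*(i) If $A^2>0$, Eq. (4) has no single-humped regular soliton. This holds in particular when $\alpha_1\alpha_3<0$ and $-1/2<\alpha_2/\alpha_1\le1$.*

*(ii) If $A^2<0$, these solitons exist exactly on a sequence of continuous curves $\varepsilon=\varepsilon_n(\lambda)$, with*

$$\frac{x_0}{\varepsilon_n}+\mathrm{Im}\,\nu\,\ln\frac{\varepsilon_nd}{2|A|}-\mathrm{Im}\,\Theta+\arg S-\frac\pi4=\pi n+o(1).\tag{28}$$

### c. Special cases

For $A^2>0$, the exponential $e^{-y_0/\varepsilon}$ agrees with Eq. (52) of Ref. [1]. The prefactor differs by $\varepsilon^\nu$, so the coefficient treated there as a constant depends on $\alpha_3$.

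If $\alpha_2=0$ and $\alpha_1\alpha_3<0$, then $\gamma=-1/2$ and $\nu=-9/2$. Thus

$$f_{\min}\sim\tfrac12|S(-\tfrac12)|\,\frac{\alpha_1^4}{d^{9/2}\varepsilon^5}\exp\Big(-\frac{1+d^{-2}}4-\frac{y_0}\varepsilon\Big),\qquad d^2=1+\alpha_1^2\lambda^2 .$$

If $\alpha_2=0$ and $\alpha_1\alpha_3>0$, then $\gamma=1/2$ and $S=0$ (Appendix B). In this case $f_{\min}=o(\varepsilon^4e^{-y_0/\varepsilon})$. The wings are thus very sensitive to the sign of $\alpha_1\alpha_3$.

For the usual self-steepening term, $\alpha_1=\alpha_2$, with $\alpha_1\alpha_3<0$, we have $\gamma=-3/2$. The amplitude is then of exact order $\varepsilon^{-10}e^{-y_0/\varepsilon}$.

## VII. CONCLUSIONS

At $A^2<0$ the regular solitons of Eq. (1) keep a finite amplitude along sequences $\alpha_3\to0$. Theorem 1 establishes this throughout that sector, with no exceptional coefficients. Outside a discrete set of ratios $\alpha_2/\alpha_1$, Theorem 3 determines all single-humped regular solitons at small $\varepsilon$. Theorem 2 gives the smallest wings of the embedded solitons, including the power of $\alpha_3$ and the dependence on $\lambda$.

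We have not treated the boundary $A^2=0$ or the regime where $\alpha_1,\alpha_2$ tend to zero together with $\alpha_3$. At a zero of $S$, Eq. (27) is only an upper bound. The stability of the new solitons and the time evolution of radiating pulses are also left open.

## Appendix A

**Derivation of Eqs. (19) and (20)**

Write $\varepsilon\,dy_1/d\tau=(dx/d\tau)\mathcal F$, where $\mathcal F$ is $\varepsilon/\sigma$ times the right-hand side of (10). For $Y$ of the form (15), we have

$$\mathcal F=O(h^2),\qquad dx/d\tau=1+h\xi(\tau)+O(h^2).$$

The $Y$-derivatives of $\sigma/\sigma_0$, $w$ and $m$ are $O(h)$. Since $P=-\sigma_0'/2-i\mu/4+O(h)$, differentiation in $y_1$ gives

$$(B_1)_{11}=\tfrac52\sigma_0'+i(a+b+\mu/4+\xi).\tag{A1}$$

It suffices to compute $\xi$ away from the zeros of $\sigma_0\sigma_0'$. On the pulse (6), the quantities $E$, $\rho''-3E$ and $W$ equal

$$E_0=\lambda^2\rho-\rho^2+\tfrac16b\mu\rho^3,\qquad N=\lambda^2\rho-3\rho^2-(8A^2+\tfrac12b\mu)\rho^3,$$

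$$W_0=\tfrac32\mu\lambda^2\rho^2-\mu\rho^3+(\tfrac13ab\mu-4bA^2)\rho^4.$$

To first order in $\varepsilon$, the conditions $I_1=I_2=0$ give

$$J=-\tfrac14\mu\rho^2-\tfrac12\varepsilon N,\qquad E=E_0+\varepsilon\Big(b\int_0^\rho N\,d\rho-W_0\Big).$$

The identity $\rho'^2/4=\rho E-J^2$ then yields $w^2/4=R(\sigma)+\varepsilon e(\sigma)+O(\varepsilon^2)$, where

$$e(\sigma)=\lambda^2\Big(\frac b2-\frac{7\mu}4\Big)\sigma+\frac{7\mu}4-b+\frac{e_*}\sigma,\qquad e_*=2(b+\mu)A^2+\frac{b\mu(3b-5a)}{24}.$$

By (12), $\sigma=\sigma_0+\varepsilon s_1+O(\varepsilon^2)$ with $s_1=\sigma_0^2\,n_1(\sigma_0)\,e(\sigma_0)$. Note that $s_1(\tau_*)=0$. From $dx/d\tau=(d\sigma/d\tau)/w$ we find

$$\xi/\sigma_0=(s_1/\sigma_0')'-e/(2R).$$

With $z=2\lambda^2\sigma_0-1$, partial fractions give

$$-\frac e{2R}=\frac{c_0}{\sigma_0}+\frac{p_1z+p_0}R,\qquad c_0=\frac{e_*}{2A^2},\quad p_1=\frac{7\mu}{16}-\frac b8-\frac{c_0}2,\quad p_0=\frac b4-p_1 .$$

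Now $(1/\sigma_0')'=-z/(2R)$ and $(z/\sigma_0')'=-d^2/(2R)$. Therefore

$$\frac\xi{\sigma_0}=\frac{c_0}{\sigma_0}+\chi',\qquad\chi=\frac{s_1-2p_1-2p_0z/d^2}{\sigma_0'}.$$

The function $\chi$ is odd and $\chi'$ is regular at $0$, so $\chi(0)=0$. At $\tau_*$ we have $i\chi=(p_1-p_0/d^2)/A$.

Differentiation also verifies that

$$\exp\Big(2iA\int_0^\tau\frac{d\tau}{\sigma_0}\Big)=\frac{\sigma_0+2A^2+iA\sigma_0'}{d\,\sigma_0}.\tag{A2}$$

This behaves as $4A^2/(d\sigma_0)$ near $\tau_*$.

For $A^2>0$, both $\sigma_0$ and (A2) are positive on the path. For $A^2<0$, the function (A2) equals $\cosh\lambda(\tau-x_0)/\cosh\lambda(\tau+x_0)$. Its argument and that of $\sigma_0$ then stay in $[0,\pi/2]$. So principal values apply in both cases.

Integrating (A1) gives (19), with

$$\nu=\frac{a+b+\mu/4+c_0}{2A},\qquad\Theta=\frac{p_1-p_0/d^2}A .$$

By (5),

$$\frac{c_0}A=-\frac{\gamma^3}2+\frac{25\gamma}4+\frac{15}{32\gamma},\qquad\frac{p_1}A=\frac{\gamma^3}4-\frac9{64\gamma}.$$

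Substitution gives (20).

## Appendix B

**The Stokes constant**

Rescale $x$ by $i\varepsilon$ and $\rho$ by $1/(2A\varepsilon)$. Equation (23) is then the reduced form of

$$u'''+u''=\beta_1\rho u'+\beta_2\rho'u,\qquad v'''-v''=\beta_1\rho v'+\beta_2\rho'v,$$

where $\rho=1/t$, $\beta_1=a/(2A)$ and $\beta_2=b/(2A)$.

Put $j=uv'-u'v$ and $\Phi=\rho'^2$, so that $E=u'v'=(\Phi-j^2)/(4\rho)$. The multipliers $(v,u)$, $(v,-u)$ and $(v',-u')$ give

$$j=\rho''-3E-2\gamma\rho^2,\qquad\rho''-E=j''-\beta_1\rho j+\beta_2\int_0^\rho j\,d\rho .\tag{B1}$$

The integration constants vanish because all terms tend to zero as $t\to\infty$.

**Late coefficients.** Regard $j$ as a function of $t$, computed from $\mathcal Y^-$ above the real axis and from $\mathcal Y^+$ below it.

By the first relation in (B1), its jump is $t^{-3}(\delta_1+\delta_2+O(|\delta|/t))$. By (24), this equals $(S+o(1))t^{-1/2-\nu}e^{-t}$ as $t\to+\infty$.

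Equation (23) is invariant under $(t,\gamma)\to(-t,-\gamma)$ with the components interchanged, and $\nu$ is odd in $\gamma$. So for real $\gamma$ the jump as $t\to-\infty$ is $O(|t|^{-1/2+\nu}e^{-|t|})$.

Apply Cauchy's formula in the exterior of a large disc, cut along the real axis. It gives an asymptotic series $j\sim\sum_{n\ge2}j_nt^{-n}$ in sectors off the real axis, and similarly $\Phi\sim\sum_{n\ge4}\Phi_nt^{-n}$. Up to signs and a term $O(C^n)$, the coefficient $j_n$ is the sum of the moments $(2\pi i)^{-1}\int t^{n-1}(\text{jump})\,dt$ over the two cuts.

For $-3/2\le\gamma<0$ we have $\nu<0$, so the positive cut dominates:

$$|S(\gamma)|=2\pi\lim_{n\to\infty}\frac{|j_n|}{\Gamma(n-\frac12-\nu)}.\tag{B2}$$

Moreover, if $S=0$, then the jump on the positive cut vanishes by (24) and the equation for $\delta_2$. In that case

$$j_n=O\big(\Gamma(n-\tfrac12+\nu)\big).\tag{B3}$$

**Positivity.** Put $g=-\gamma\in(0,3/2]$. Insert the series into (B1), using $\rho''=\Phi_\rho/2$ and $j''=\Phi j_{\rho\rho}+\Phi_\rho j_\rho/2$. The first coefficients are

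$$\Phi_4=1,\qquad j_2=2g,\qquad j_3=\tfrac54+3g^2 .$$

For $n\ge4$,

$$4j_n=(2n-1)\Phi_{n+1}+3K_n,$$

$$(2n+1)\Phi_{n+1}=\Sigma_n-K_n'+\frac3{gn}\Big(n+\frac12-2g^2\Big)j_{n-1}.\tag{B4}$$

Here, with all sums taken over $m+l=n+1$,

$$K_n'=\sum_{m,l\ge3}j_mj_l,\qquad K_n=K_n'+2j_2j_{n-1},\qquad\Sigma_n=2\sum_{m\ge3,\,l\ge2}l(2l+m-1)\Phi_{m+1}j_l .$$

The coefficient of $j_{n-1}$ in (B4) is nonnegative in our range.

We claim that $0<j_m\le2(m+1)\Phi_{m+1}$ for all $m\ge3$. This holds for $m=3$, since $j_3\le8$. Assume it for $m<n$.

The term $l=2$ of $\Sigma_n$ is then at least $2j_{n-1}j_2$, and each other term is at least $3j_mj_l$. Hence $(2n+1)\Phi_{n+1}\ge K_n>0$. It follows that $0<j_n\le(2n+\frac12)\Phi_{n+1}$, which proves the claim.

Equations (B4) now give $4j_n\ge\frac{2n-1}{2n+1}\Sigma_n$. Keeping only the term $m=3$, we obtain

$$j_n\ge\frac{2n-1}{2n+1}(n-1)(n-2)\,j_{n-2}\qquad(n\ge4).$$

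Therefore $j_n\ge c\,\Gamma(n-\frac12)$ for some $c>0$. Since $\nu<0$, this contradicts (B3).

Thus $S(\gamma)\neq0$ for $-3/2\le\gamma<0$, and (B2) and (B4) determine its modulus.

**The case $\gamma=1/2$.** Here $b=0$, and $Q$ is close to $2iA\neq0$. At $\sigma=0$ the condition $I_2=0$ reads

$$P(Q+haQ-ih\hat Q)=-ih\,y_1Q .$$

So $y_1=0$ implies $P=0$. The right-hand side of (10) then vanishes. The iteration (14) for the inner equation therefore keeps the first component identically zero, and $S(1/2)=0$.

## References

[1] V.I. Karpman, J.J. Rasmussen and A.G. Shagalov, Phys. Rev. E **64**, 026614 (2001). Equation numbers refer to arXiv:nlin/0102008.

[2] A. Hasegawa and Y. Kodama, *Solitons in Optical Communications* (Oxford University Press, 1995).

[3] M.J. Potasek and M. Tabor, Phys. Lett. A **154**, 449 (1991).

[4] R. Hirota, J. Math. Phys. **14**, 805 (1973).

[5] N. Sasa and J. Satsuma, J. Phys. Soc. Jpn. **60**, 409 (1991).

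[6] J. Yang, Phys. Rev. Lett. **91**, 143903 (2003).

[7] D.E. Pelinovsky and J. Yang, Chaos **15**, 037115 (2005).

[8] M. Klauder, E.W. Laedke, K.H. Spatschek and S.K. Turitsyn, Phys. Rev. E **47**, R3844 (1993); D.C. Calvo and T.R. Akylas, Physica D **101**, 270 (1997); J. Yang and T.R. Akylas, Stud. Appl. Math. **111**, 359 (2003).

[9] P.K.A. Wai, H.H. Chen and Y.C. Lee, Phys. Rev. A **41**, 426 (1990); R. Grimshaw, Stud. Appl. Math. **94**, 257 (1995).

[10] V.I. Karpman, Phys. Rev. E **62**, 5678 (2000).

[11] G.L. Alfimov, E.V. Medvedeva and D.E. Pelinovsky, Phys. Rev. Lett. **112**, 054103 (2014).

[12] I. Baldomá, M. Guardia and D.E. Pelinovsky, arXiv:2412.01563 (2024).

[13] R. Barrio, V. Gelfreich, J.T. Lázaro and J.R. Pacha, arXiv:2611.18102 (2026).

[14] M.D. Kruskal and H. Segur, Stud. Appl. Math. **85**, 129 (1991); V.G. Gelfreich, Commun. Math. Phys. **201**, 155 (1999).

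[15] P. Koosis, *Introduction to $H_p$ Spaces*, 2nd ed. (Cambridge University Press, 1998), Chap. VI.
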